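# Rigidity and nonequilibrium dynamics in the Gaussian Edwards-Anderson model: the backbone and its complement freeze together

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically how ground-state rigidity constrains the dynamics of the Edwards-Anderson model with Gaussian couplings after a quench. Simulations of small three-dimensional samples suggested that a rigid backbone ages while its complement stays paramagnetic. We prove that this separation is impossible at long times, in every dimension $d\ge2$, at every positive temperature and for every rigidity threshold. If the spins in one range of rigidity lose their memory on some diverging time scale, then so does the whole sample, uniformly in the system size. In the stationary regime, the plateau and the relaxation time of each range are bounded above and below by constant multiples of the global ones. The same holds for the distance of the long-time response from its paramagnetic value. The constants in the lower bounds stay positive even when the rigidity tends to zero.

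**PACS.** 75.10.Nr Spin-glass and other random models – 75.40.Gb Dynamic properties – 75.50.Lk Spin glasses and other random magnets

## 1 Introduction

A spin glass is far from homogeneous. Some of its spins flip almost freely, while others keep their orientation for very long times. This has often led to descriptions in which an ordered cluster is embedded in a paramagnetic background [1]. In the Edwards-Anderson model [2] with $\pm J$ couplings, a natural candidate for the cluster is the set of bonds whose state is common to all ground states [3]. Simulations associated this backbone with the slow spins [4] and with the violation of the fluctuation-dissipation theorem (FDT) [5].

The notion of bond rigidity extended the construction to continuous couplings [6,7]. With it, Romá, Bustingorry and Gleiser [8] simulated the three-dimensional Gaussian model on lattices of linear size $L=8$. They found that correlations, responses and flipping times depend strongly on rigidity. They concluded that the backbone supports the spin-glass phase and that its complement is paramagnetic even below $T_c$.

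Later work cast doubt on the last point. In equilibrium simulations of the $\pm J$ model with $L\le10$, Romá [9] detected no significant difference between the critical behaviors of the two regions, and described the paramagnetic assumption as mistaken. In a different context, Montanari and Ricci-Tersenghi [10] proposed that the correlation functions of generic spins in an aging system are functions of one another. Parisi [11] argued from stochastic stability that all sites share an effective temperature. The corresponding property of equilibrium overlaps is a theorem for multi-species mean-field models [12]. Such relations can have exceptions, since the diluted model of Ref. [10] does contain paramagnetic spins inside its glassy phase.

To our knowledge, none of these statements has been proved for the dynamics of a finite-dimensional spin glass. Rigidity poses two particular difficulties. It is a nonlocal function of the couplings, and the aging state is not a Gibbs measure whose dependence on the couplings is known. In this work we overcome both and obtain inequalities between each rigidity class and the full sample. They hold for arbitrarily large systems and assume neither stochastic stability nor any picture of the spin-glass phase.

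Section 2 defines the model and constructs local environments of prescribed rigidity. Section 3 treats the aging correlations, the stationary correlations, the response and, as a by-product, the equilibrium susceptibility. Section 4 compares the results with the simulations. Two technical estimates are proved in the Appendices.

## 2 The model and the local structure of its rigidity

We consider $N=L^d$ Ising spins on a periodic hypercubic lattice, with $d\ge2$ and $L\ge5$. The energy is

$$H=-\sum_{e}J_e\sigma_e ,$$

where $\sigma_e=\sigma_i\sigma_j$ for the nearest-neighbor bond $e=(i,j)$, and the $J_e$ are independent standard Gaussian variables. We write $\mu$ for the Gibbs measure at temperature $T=1/\beta>0$, $\nu(F)$ for the mean of $F$ under a measure $\nu$, and $[\cdots]$ for the disorder average. The letters $K$ and $c$ denote positive constants that may change from line to line. They never depend on $L$, on the times or on the initial state.

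The rigidity $r_e$ is the least excitation energy needed to reverse the ground-state value of $\sigma_e$ [6]. Up to normalization, it is the flexibility of Newman and Stein [13]. To each spin we assign

$$\rho_i=\max_j r_{ij}.$$

A *class* is the set of spins with $\rho_i\in I$, where $I\subset[0,\infty)$ is an interval of length $|I|>0$. The low-rigidity (LR) and high-rigidity (HR) regions of Ref. [8] are the classes $[0,r_{\min})$ and $[r_{\min},\infty)$. With $p_I$ the probability that $\rho_i\in I$, class averages are defined by

$$\{X_i\}_I=\frac1{Np_I}\sum_i\big[X_i\,1(\rho_i\in I)\big].$$

A quantity without a class subscript refers to the full sample.

Let $U_\pm$ be the minimum energy of the bonds other than $e$ under the constraint $\sigma_e=\pm1$. Then $r_e=|2J_e-U_++U_-|$, and $U_\pm$ do not depend on $J_e$. The density of $r_e$ is therefore at most $1/\sqrt{2\pi}$. Since $\rho_i$ equals one of $2d$ such variables,

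$$p_I\le d\,|I|. \tag{1}$$

Although $\rho_i$ is nonlocal, finitely many couplings can fix it exactly. The construction is a variant of the supersatisfied bonds of Ref. [13]. Let $\Gamma_i$ be the set of bonds with at least one end in the cube of $3^d$ sites centered at $i$. We collect their couplings in a vector $x_i$ with Gaussian law $\gamma$, and write $|x|=\sum_e|x_e|$. The $2d$ couplings attached to $i$ itself form a vector $y$. The cube minus its center is connected. We call it the shell and fix a spanning tree of it.

Take $R>0$, $r\in[0,R]$ and $S=R/2+2d+|\Gamma_i|$. Choose signs $s\in\{\pm1\}^{2d}$ on the neighbors of $i$, and extend them by $+1$ to the rest of the shell. A *cage* is a vector $x_i$ with the following properties:

- Each tree bond $(k,l)$ has sign $s_ks_l$ and magnitude in $(2S,3S)$.
- Every other coupling except $y_1$ lies in $(-1,1)$.
- The coupling $y_1$ is fixed by $y\cdot s=r/2$.

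The magnitudes of the couplings outside the tree add up to less than $S$. If a tree bond is unsatisfied, flipping the part of the tree on one side of it lowers the energy by more than $4S-2S$. All configurations within $2S$ of the ground state thus have the shell equal to $\pm s$. Among configurations with such a shell, the orientation of $\sigma_i$ relative to the shell is decoupled from all other spins. Reversing it costs $2y\cdot s=r<2S$, and this is the only way to change a bond at $i$. Hence

$$\rho_i=r\quad\text{in a cage, whatever the couplings outside }\Gamma_i. \tag{2}$$

We use two sign vectors, $s=(1,1,\dots,1)$ and $s=(-1,1,\dots,1)$, which give disjoint families of cages. For $I\subset[0,R]$, let $G_I$ be the set of cages of either family with $r\in I$. It contains a ball, and $p_I\ge\gamma(G_I)>0$ for every $L$. If $I$ is unbounded, we use a fixed bounded subinterval in $G_I$ and in all factors $|I|$ below.

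Cages are rare, but they detect everything that an arbitrary environment detects. To state this, put

$$v_x(\sigma)=\exp\Big(\beta\sum_{e\in\Gamma_i}x_e\sigma_e\Big).$$

These functions span a finite-dimensional space $\mathcal V$, namely the span of the products of the $\sigma_e$ with $e\in\Gamma_i$.

**Lemma 1.** *There is $c_0=c_0(d,T,R)>0$ such that, for every $I\subset[0,R]$ and every nonnegative quadratic form $\mathcal Q$ on $\mathcal V$,*

$$\int_{G_I}e^{-4\beta|x|}\mathcal Q(v_x)\,d\gamma\ \ge\ c_0|I|\int e^{4\beta|x|}\mathcal Q(v_x)\,d\gamma . \tag{3}$$

*The constant can be chosen uniformly for $T$ in a compact subset of $(0,\infty)$.*

*Proof.* Fix a Euclidean norm on $\mathcal V$. By diagonalizing $\mathcal Q$, it suffices to treat $\mathcal Q=\Lambda^2$, with $\Lambda$ a linear form of unit norm. Since $\|v_x\|\le Ke^{\beta|x|}$, the integral on the right is bounded.

Parametrize each family of cages as $x_s(r,\omega)$, where $\omega$ comprises the couplings other than $y_1$ and ranges over a bounded open box. The Jacobian is $1/2$. The left side of (3) is then at least $c\int_I\mathcal J(r,\Lambda)\,dr$, with

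$$\mathcal J(r,\Lambda)=\sum_s\int\Lambda\big(v_{x_s(r,\omega)}\big)^2d\omega .$$

This function is continuous in $(r,\Lambda,\beta)$. By compactness, we only need to show that it never vanishes.

Suppose it does. The entire function $x\mapsto\Lambda(v_x)$ then vanishes on an open piece of each of the two hyperplanes $y\cdot s=r/2$, and hence on both hyperplanes. With the couplings other than $y$ fixed, it has the form

$$\Lambda(v_x)=\sum_{\zeta\in\{\pm1\}^{2d}}b_\zeta\,e^{\beta y\cdot\zeta}.$$

Two of these exponentials are proportional on the hyperplane only if $\zeta-\zeta'$ is parallel to $s$. For distinct sign vectors this forces $\zeta=-\zeta'=\pm s$. Linear independence of exponentials gives $b_\zeta=0$ for $\zeta\ne\pm s$. Our two vectors $s$ are neither equal nor opposite, so every $b_\zeta$ vanishes. Thus $\Lambda(v_x)=0$ for all $x$, which contradicts $\|\Lambda\|=1$. ∎

Below, $c_I>0$ denotes a constant that depends on $d$, $T$ and $I$. *It can be chosen the same for all $I\subset[0,R]$, however narrow*, and uniformly for $T$ in compact subsets of $(0,\infty)$. This will follow from (1) and (3), because the factors $|I|$ cancel.

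## 3 Analytical results

The system starts at $t=0$ from an arbitrary state, for example a random configuration, and evolves at temperature $T$. Each spin attempts to flip at rate one. Attempts are accepted with the Glauber probability $W_G=1/(1+e^{\beta\Delta H})$ or the Metropolis probability $W_M=\min(1,e^{-\beta\Delta H})$. Thermal averages are written $\langle\cdots\rangle$.

For a measure $\pi$ and a set of sites $B$, define

$$\mathcal D^B_\pi(u)=\sum_{k\in B}\ \min_{f_k}\ \pi\big((u-f_k)^2\big),$$

where $f_k$ ranges over functions independent of $\sigma_k$. If $\pi$ has the Gibbs conditional probabilities in $B$, this is the Dirichlet form of Glauber updates in $B$. Since $W_G\le W_M\le2W_G$, the Dirichlet form $\mathcal E$ of either dynamics obeys

$$\mathcal D^B_\pi\le\mathcal E\le2\mathcal D^B_\pi. \tag{4}$$

We need one fact about the quench: its free energy per spin approaches the equilibrium value. This idea goes back to Holley [14] and has recent developments for slowly mixing chains [15]. Let $D(\nu\|\mu)=\nu(\ln(\nu/\mu))$, and let $\nu_t$ be the law at time $t$. Appendix A proves that

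$$\Big[\max_{\nu_0}D(\nu_t\|\mu)\Big]\le KN\eta(t)^2,\qquad \eta(t)=\big(\ln(2+t)\big)^{-1/(2d+2)}. \tag{5}$$

This remains true in external fields $|h_i|\le1$.

In a Gibbs measure one could now vary a few couplings, as in the cavity method [16] or in Ref. [17]. In the aging state their effect is not controlled. The next lemma replaces that state by weakly tilted Gibbs measures, in which it is controlled.

**Lemma 2.** *Let $\pi$ be a product of copies of $\mu$, and let $\nu$ be a disorder-dependent law with $[D(\nu\|\pi)]\le N\epsilon^2$. Let $|F_k|\le1$ be functions of the spins and the disorder, and let $\mathcal N_i$ be sets of at most $b$ sites. Put $\lambda=\epsilon/\sqrt b$ and*

$$\pi_i\propto\pi\,\exp\Big(\lambda\sum_{k\notin\mathcal N_i}F_k\Big).$$

*Then*

$$\frac1N\sum_i[\nu(F_i)]\le\frac1N\sum_i[\pi_i(F_i)]+2\sqrt b\,\epsilon. \tag{6}$$

*Proof.* Put $F=\sum_kF_k$ and $\pi^\lambda\propto\pi e^{\lambda F}$. The inequality $D(\nu\|\pi^\lambda)\ge0$ and the convexity of $\ln\pi(e^{\lambda F})$ in $\lambda$ give

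$$\lambda\nu(F)\le D(\nu\|\pi)+\ln\pi(e^{\lambda F})\le D(\nu\|\pi)+\lambda\pi^\lambda(F).$$

Now switch off the terms with $k\in\mathcal N_i$ linearly. The derivative of the mean of $F_i$ is a covariance of magnitude at most $\lambda b$. Hence $|\pi^\lambda(F_i)-\pi_i(F_i)|\le\lambda b$. The total error per site is $\epsilon^2/\lambda+\lambda b=2\sqrt b\,\epsilon$. ∎

### 3.1 Correlation functions in the aging regime

Let $\widetilde C_i(t,t_w)=\langle\sigma_i(t)\sigma_i(t_w)\rangle$ be the single-spin correlation, and $C_I=\{\widetilde C_i\}_I$. We measure memory in two ways that exclude cancellations between positive and negative contributions:

$$M_I(t,t_w)=\{\widetilde C_i(t,t_w)^2\}_I,\qquad 
A_I(t_w,\Delta)=\frac1{\Delta^2}\int_{t_w}^{t_w+\Delta}\!\!\int_{t_w}^{t_w+\Delta}C_I(t,t')\,dt\,dt'.$$

The second quantity is the mean square of the time-averaged spin. Clearly $M_I\le M/p_I$ and $A_I\le A/p_I$. The converse is our first result.

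**Result 1.** *For every class $I$ there is a function*

$$\Phi(u)=K\exp\big\{-c\,\big(\ln\ln(e+1/u)\big)^2\big\},$$

*depending only on $d$, $T$ and $I$, such that for all sizes and times*

$$C(t,t_w)^2\le M(t,t_w)\le\Phi\big(M_I(t,t_w)+\eta(t_*)\big),\qquad t_*=\min(t_w,t-t_w), \tag{7}$$

$$A(t_w,\Delta)\le\Phi\big(A_I(t_w,\Delta)+\eta(\Delta)\big). \tag{8}$$

Since $\Phi(u)\to0$ as $u\to0$, the LR region cannot decorrelate on any diverging time scale unless the backbone does too. No relation between $t$, $t_w$ and $L$ is required.

*Proof.* By the Markov property and the chain rule, the joint law of $(\sigma(t_w),\sigma(t))$ has relative entropy

$$D(\nu_{t_w}\|\mu)+\sum_\sigma\nu_{t_w}(\sigma)\,D\big(P_{t-t_w}(\sigma,\cdot)\|\mu\big)$$

with respect to $\mu\otimes\mu$, where $P$ is the transition kernel. Both terms are controlled by (5).

Take two independent runs on the same sample. Their configurations at the two times form four replicas $\sigma^1,\dots,\sigma^4$, whose law $\nu$ satisfies the hypothesis of Lemma 2 with $\epsilon=K\eta(t_*)$. For $O_i=\prod_a\sigma_i^a$ we have $\nu(O_i)=\widetilde C_i^2$. Condition on the local couplings and define

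$$g(x)=\frac1N\sum_i\big[\nu(O_i)\,\big|\,x_i=x\big]\ge0 .$$

By (2),

$$\int g\,d\gamma=M,\qquad\int_{G_I}g\,d\gamma\le p_IM_I\le M_I. \tag{9}$$

We show that $g$ is close to an analytic function. Let $\mathcal A$ be the convex set of real functions of $x$ that extend holomorphically, with modulus at most 2, to the tube $|\mathrm{Im}\,x|<\pi/(12\beta)$. For a test function $|\psi|\le1$, apply Lemma 2 with

$$F_k=\psi(x_k)O_k,\qquad\mathcal N_i=\{k:\Gamma_k\cap\Gamma_i\ne\emptyset\}.$$

The measure $\pi_i$ depends on $x_i=x$ only through the Boltzmann factors. Therefore

$$\pi_i(O_i)=\frac{w\big(O_i\prod_av_x(\sigma^a)\big)}{w\big(\prod_av_x(\sigma^a)\big)},$$

with a probability measure $w$ that does not depend on $x$. In the tube, each term of the denominator has a phase smaller than $\pi/3$ in magnitude. The modulus of the denominator is thus at least half the sum of the moduli of its terms, and the ratio belongs to $\mathcal A$. So does its average over $i$ and over the other couplings. Inequality (6) becomes

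$$\int\psi g\,d\gamma\le\sup_{f\in\mathcal A}\int\psi f\,d\gamma+K\eta(t_*).$$

This holds for every $|\psi|\le1$. By the Hahn-Banach theorem, some $f\in\mathcal A$ satisfies

$$\int|g-f|\,d\gamma\le K\eta(t_*). \tag{10}$$

An analytic function that is small on a ball is small everywhere. Appendix B proves the quantitative form

$$\int|f|\,d\gamma\le\Phi\Big(\int_{G_I}|f|\,d\gamma\Big),\qquad f\in\mathcal A. \tag{11}$$

Equations (9)–(11) give the second inequality in (7), after adjusting the constants in $\Phi$. The first is the Cauchy-Schwarz inequality.

For (8), use a single run, so that there are two replicas and $\nu(O_i)=\widetilde C_i(t,t')$. The derivation of (10) does not use the sign of $g$, and it applies to each pair of times. The pairs with $\min(t,t',|t-t'|)<\sqrt\Delta$ occupy at most a fraction $4/\sqrt\Delta$ of the window. For those pairs the distance from $g$ to $0\in\mathcal A$ is at most one. The distance to $\mathcal A$ is convex, so the time average of $g$ satisfies (10) with error $K\eta(\Delta)$. This average is nonnegative, being the conditional mean of a square, and it obeys (9) with $A$ in place of $M$. Inequality (11) completes the proof. ∎

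### 3.2 Correlation functions in the stationary regime

The comparison becomes linear when the waiting time diverges first. Take any sequence of sizes and waiting times with $t_w\to\infty$. In particular, $L$ may diverge arbitrarily fast. Since $|\partial_t\widetilde C_i|\le2$, there is a subsequence along which $p_I$, $C(t_w+\tau,t_w)$ and $C_I(t_w+\tau,t_w)$ converge for all $\tau$. Call the last two limits $C^{\rm st}(\tau)$ and $C_I^{\rm st}(\tau)$. We smooth them on a time scale $\theta$:

$$\widehat C_I(\theta)=\int_0^\infty e^{-u}\,C_I^{\rm st}(\theta u)\,du .$$

**Result 2.** *The functions $C^{\rm st}$ and $C_I^{\rm st}$ are nonnegative and nonincreasing, and for all $\theta>0$*

$$c_I\,\widehat C(\theta)\le\widehat C_I(\theta)\le\widehat C(\theta)/p_I. \tag{12}$$

*In particular, the plateaus $q_I=\lim_{\tau\to\infty}C_I^{\rm st}(\tau)$ and the relaxation times $\tau_I=\int_0^\infty C_I^{\rm st}d\tau$ satisfy*

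$$c_I\,q\le q_I\le q/p_I,\qquad c_I\,\tau_{\rm full}\le\tau_I\le\tau_{\rm full}/p_I. \tag{13}$$

*Proof.* Let $B_i$ be the cube of radius $\ell\ge2$ around $i$, and let $\mathcal L_i$ generate the dynamics in which only the spins of $B_i$ are updated. Put $F_i^\tau=\sigma_i\,e^{\tau\mathcal L_i}\sigma_i$ and $\nu=\nu_{t_w}$.

Couple the full and restricted dynamics by using the same random numbers. They can disagree at $i$ only if updates occur in order along a self-avoiding path of at least $\ell$ steps ending at $i$. Hence

$$\big|\widetilde C_i(t_w+\tau,t_w)-\nu(F_i^\tau)\big|\le2\sum_{k\ge\ell}\frac{(2d\tau)^k}{k!}. \tag{14}$$

We will let $t_w\to\infty$ and then $\ell\to\infty$, so that the errors in (6) and (14) both disappear. Throughout, $\mathcal N_i$ is the cube of radius $2\ell+2$ around $i$. For $k\notin\mathcal N_i$, the function $F_k^\tau$ depends neither on the spins in $B_i$ nor on $x_i$.

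We first prove positivity. Let $E_i^\tau$ be the mean of $F_i^\tau$ under $\mu$, conditioned on the spins outside $B_i$. It is an equilibrium autocorrelation of a reversible chain, so it is nonnegative and nonincreasing in $\tau$. Apply Lemma 2 to $F_k=\pm(F_k^\tau-E_k^\tau)/2$, choosing the signs in each sample so that $\nu(F_k)\ge0$. The measure $\pi_i$ has the Gibbs conditional law in $B_i$, so $\pi_i(F_i)=0$. Therefore

$$\frac1N\sum_i\big[|\nu(F_i^\tau)-\nu(E_i^\tau)|\big]\to0 .$$

It follows that any set of sites, even one that depends nonlocally on the couplings, makes an asymptotically nonnegative and nonincreasing contribution to $C$. Applied to the complement of the class, this gives the upper bound in (12).

For the lower bound, let $\widehat F_k=\int_0^\infty e^{-u}F_k^{\theta u}du$, and apply Lemma 2 to

$$F_k=\big(a-1_{G_I}(x_k)\big)\widehat F_k,\qquad a=c_0|I|/2 .$$

Here $a\le1$, because (3) implies $c_0|I|\le1$. With $x=x_i$ we have $\pi_i=w\,v_x/w(v_x)$, where $w$ does not depend on $x$. Also, $\pi_i$ is reversible for $\mathcal L_i$. The variational formula for the inverse of a positive operator gives

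$$\pi_i(\widehat F_i)=\pi_i\big(\sigma_i(1-\theta\mathcal L_i)^{-1}\sigma_i\big)=\sup_u\frac{\pi_i(\sigma_iu)^2}{\pi_i(u^2)+\theta\mathcal E(u)} .$$

Define

$$\mathcal Q(v)=\sup_u\frac{w(\sigma_iuv)^2}{w(u^2)+\theta\mathcal D_w^{B_i}(u)} .$$

This is the square of a dual Hilbert norm, and hence a nonnegative quadratic form in $v$. It does not depend on $x$. Both $w(v_x)^2$ and the density $\pi_i/w$ lie between $e^{-2\beta|x|}$ and $e^{2\beta|x|}$. Using (4) and the monotonicity of $\mathcal D$ in the measure, we obtain

$$\tfrac12e^{-4\beta|x|}\mathcal Q(v_x)\le\pi_i(\widehat F_i)\le e^{4\beta|x|}\mathcal Q(v_x).$$

Lemma 1 now shows that the average of $\pi_i(F_i)$ over $x_i$ is nonpositive. By (6), the caged sites alone contribute at least $a\widehat C(\theta)$ to $\widehat C(\theta)$ in the limit. They belong to the class by (2), and the other sites of the class contribute a nonnegative amount. Thus $p_I\widehat C_I\ge a\widehat C$. For $I\subset[0,R]$, Eq. (1) gives $a/p_I\ge c_0/(2d)$. For unbounded $I$ we use $p_I\le1$. This proves (12).

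Finally, $\widehat C_I\to q_I$ and $\theta\widehat C_I\to\tau_I$ as $\theta\to\infty$, which gives (13). ∎

All classes therefore have a nonzero plateau at exactly the same temperatures. Any exponent describing the vanishing of $q$ or the divergence of $\tau_{\rm full}$ at $T_c$ is common to all of them.

Power-law decay is shared as well. Suppose one of the two stationary functions is of order $\tau^{-\phi}$, with $0<\phi<1$. By (12), both smoothed functions are of order $\theta^{-\phi}$. Monotonicity gives, for either function,

$$(1-e^{-1})\,C^{\rm st}(\theta)\le\widehat C(\theta)\le\int_0^\delta C^{\rm st}(\theta u)\,du+C^{\rm st}(\delta\theta).$$

The first inequality yields an upper bound of order $\tau^{-\phi}$. The second, with $\delta$ small and fixed, then yields the matching lower bound.

### 3.3 Response functions and FDT plots

At time $t_w$ we switch on fields $h_i=h\varepsilon_i$, with independent random signs $\varepsilon_i$ and $0<h\le1$. The disorder average now includes these signs, while the classes are still defined at zero field. The integrated response is

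$$\chi_I(t,t_w)=\{\varepsilon_i\langle\sigma_i(t)\rangle\}_I/h .$$

A free spin reaches $h\chi=\alpha$, where $\alpha=\tanh\beta h$. The relative deficit from this paramagnetic value is

$$V_I=1-h\chi_I/\alpha .$$

**Result 3.** *There is $K=K(d,T,I)$ such that for all sizes, times and $0<h\le1$,*

$$c_IV-\frac{K\eta(t-t_w)}h\ \le\ V_I\ \le\ \frac V{p_I}+\frac{K\eta(t-t_w)}h. \tag{15}$$

*The constant $c_I$ does not depend on $h$.*

*Proof.* Let $\mu$ include the fields. By (5), the law at time $t$ satisfies the hypothesis of Lemma 2 with $\epsilon=K\eta(t-t_w)$. Put $X_k=1-\varepsilon_k\sigma_k/\alpha$ and $F_k=\alpha\psi_kX_k/2$, where $|\psi_k|\le1$ depends only on the couplings. Take $\mathcal N_i$ as in Sec. 3.1. Since $\alpha\ge h\tanh\beta$, the error that (6) produces for averages of $X_k$ is at most $K\eta/h$.

The sign $\varepsilon_i$ enters $\pi_i$ only through the Boltzmann factor. Let $m$ be the mean of $\sigma_i$ under $\pi_i$ with the field at $i$ removed. Then $\pi_i(\sigma_i)=(m+\varepsilon_i\alpha)/(1+\varepsilon_i\alpha m)$. Averaging over $\varepsilon_i$ gives

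$$\overline{\pi_i(X_i)}=\frac{(1-\alpha^2)m^2}{1-\alpha^2m^2}\in\big[(1-\alpha^2)m^2,\ m^2\big]. \tag{16}$$

First take $-\psi_k$ to be the indicator of a set of sites determined by the couplings. Since (16) is nonnegative, every such set contributes at least $-K\eta/h$ to $V$. This gives the upper bound in (15).

Next take $\psi_k=a-1_{G_I}(x_k)$, with $a=c_0|I|(1-\tanh^2\beta)$. Now $m=w(\sigma_iv_x)/w(v_x)$, with $w$ independent of $x=x_i$. Thus $m^2$ is within a factor $e^{\pm2\beta|x|}$ of $\mathcal Q(v_x)$, where $\mathcal Q(v)=w(\sigma_iv)^2$. Lemma 1 and (16) imply $[\pi_i(F_i)]\le0$. The caged sites therefore contribute at least $aV-K\eta/h$ to $V$.

Adding the other sites of the class gives $p_IV_I\ge aV-K\eta/h$. We conclude with (1), as in Sec. 3.2, using also $V\ge-K\eta/h$. ∎

Consider the limit $t-t_w\to\infty$ followed by $h\to0$, the order of limits in which the response is related to statics in Ref. [18]. Since $h/\alpha\to T$, the deficit $V_I$ becomes $1-T\chi_I$. The FDT line $T\chi=1-C$ ends at the point $(C,T\chi)=(0,1)$. By (15), the LR region reaches the height $T\chi=1$ if and only if the backbone does. If the response of the backbone saturates below that height, the complement cannot follow the FDT line down to $C=0$.

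### 3.4 Equilibrium susceptibility

Lemma 1 also applies directly to the Gibbs measure. As a function of $x_i=x$,

$$\mu(\sigma_i\sigma_j)^2=\frac{w(\sigma_i\sigma_jv_x)^2}{w(v_x)^2}.$$

If $\Gamma_i\cap\Gamma_j=\emptyset$, we can use (3) first in $x_i$ and then in $x_j$. Together with (2), this gives

$$(c_0|I|)^2\big[\mu(\sigma_i\sigma_j)^2\big]\le\big[\mu(\sigma_i\sigma_j)^2\,1(\rho_i\in I)\,1(\rho_j\in I)\big]\le\big[\mu(\sigma_i\sigma_j)^2\big]. \tag{17}$$

Only a bounded number of sites $j$ are excluded for each $i$, and the term $j=i$ is bounded below. The spin-glass susceptibility of any class thus lies between constant multiples of the full one, for every $L$. This proves, for Gaussian couplings, the equality of the susceptibility exponents that Ref. [9] observed numerically for $\pm J$ couplings.

## 4 Discussion and conclusions

We have compared each rigidity class of the Gaussian Edwards-Anderson model with the full sample. Aging memory, the stationary plateau and the deficit in the long-time response vanish in one class if and only if they vanish in all. An ordered backbone therefore cannot coexist with a paramagnetic complement. This replaces the asymptotic conclusion of Ref. [8], and it holds for every dimension $d\ge2$ and every $r_{\min}>0$.

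Lowering the threshold does not recover a paramagnet. By (13), $q_{\rm LR}\ge c\,q$ with a constant that stays positive as $r_{\min}\to0$. A spin of zero rigidity can be free in the ground state. At positive temperature, however, its neighbors fluctuate, and their fluctuations transmit the surrounding order to it.

There is no conflict with the data of Ref. [8]. Our constants come from rare local environments, and the error $\eta$ decays very slowly, so the bounds are not numerically useful at simulated times. They allow the LR region to flip much faster than the backbone and to have a much lower plateau. A low plateau would make an FDT plot look paramagnetic over a wide range, and this is a plausible reading of the simulations, although we have not proved it.

The results have some limits. They do not establish that a spin-glass phase exists in three dimensions. In the aging regime they control the mean square and the time average of the correlation, and not the signed value $C_I(t,t_w)$ at a single pair of times. The response bound is informative for $h\gg\eta(t-t_w)$, so it does not determine the fluctuation-dissipation ratio when $h\to0$ is taken first. The cage also requires couplings of adjustable strength, which leaves the $\pm J$ model open.

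In conclusion, rigidity can change the amplitude of the slow part of a spin's dynamics. It cannot change whether that part is present, the temperatures at which it freezes, or the critical exponents considered above.

## Appendix A: Relaxation of the free energy

We prove (5) by a standard decomposition into finite blocks. Related entropy estimates are used for the critical ferromagnet in Ref. [19].

Put $a_i=1+\sum_j|J_{ij}|$ and $b_i=\ln2+2\beta a_i$. Under $\mu$, either value of $\sigma_i$ has conditional probability at least $e^{-b_i}$, whichever other spins are given. For any set of sites $Y$ and any law $\nu$, the marginals on $Y$ therefore obey

$$D(\nu_Y\|\mu_Y)\le b_Y,\qquad b_Y=\sum_{i\in Y}b_i. \tag{A.1}$$

Fix an integer $\ell\ge2$. Let $Y$ contain all sites with $a_i>\ell$. If $L\ge\ell$, let it also contain all sites having a coordinate divisible by $\ell$, with coordinates taken in $\{0,\dots,L-1\}$. The latter sites make up a fraction at most $2d/\ell$ of the lattice. Since $a_i$ has a finite second moment,

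$$[b_Y]\le KN/\ell .$$

Conditioned on $\sigma_Y$, the measure $\mu$ is a product over components of at most $\ell^d$ sites. On each component, the ratio of the largest to the smallest probability is at most $e^{2\beta\ell^{d+1}}$.

We use three standard facts [20] about $\mathrm{Ent}_\pi f=\pi(f\ln f)-\pi(f)\ln\pi(f)$:

- The uniform measure on any number of spins satisfies $\mathrm{Ent}f\le2\mathcal D(\sqrt f)$.
- A change of measure multiplies the constant by at most the ratio of the largest to the smallest density.
- The inequality passes to product measures, with the largest constant of the factors.

The conditional measure thus satisfies the inequality with constant $\kappa=2e^{2\beta\ell^{d+1}}$. For $f=\nu/\mu$, the chain rule, (A.1) and (4) give

$$D(\nu\|\mu)\le b_Y+\kappa\,\mathcal E(\sqrt f).$$

Reversibility and the inequality $(u-v)(\ln u-\ln v)\ge4(\sqrt u-\sqrt v)^2$ imply

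$$\frac d{dt}D(\nu_t\|\mu)\le-4\mathcal E(\sqrt{f_t})\le-\frac4\kappa\big(D(\nu_t\|\mu)-b_Y\big).$$

By (A.1), the initial relative entropy is at most $\sum_ib_i$. For every initial law, therefore,

$$D(\nu_t\|\mu)\le b_Y+e^{-4t/\kappa}\sum_ib_i .$$

Choose $\ell=\lfloor(\ln t/4\beta)^{1/(d+1)}\rfloor$, so that $\kappa\le2\sqrt t$. Averaging over the disorder gives (5) for large $t$. For bounded $t$, it follows from (A.1).

## Appendix B: Propagation of smallness

We prove (11). Let $f\in\mathcal A$ and $u=\int_{G_I}|f|\,d\gamma$. Since $|f|\le2$, it is enough to consider small $u$.

Choose a closed ball $|x-x_0|\le2\delta$ inside $G_I$. Cauchy's estimates give a Lipschitz constant common to all functions in $\mathcal A$ on real space. If $|f|=a$ at a point with $|x-x_0|\le\delta$, then $|f|\ge a/2$ on a ball of radius $ca$ around that point, contained in $G_I$. Consequently

$$|f(x)|\le u_1:=Ku^{1/(|\Gamma_i|+1)}\qquad\text{for }|x-x_0|\le\delta .$$

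For a real direction $n$ with $|n|=1$, the function $z\mapsto f(x_0+zn)$ is holomorphic in the strip $|\mathrm{Im}\,z|<\pi/(12\beta)$. It is bounded by 2 there, and by $u_1$ on $[-\delta,\delta]$. The two-constants theorem [21] gives

$$|f(x_0+zn)|\le2\,u_1^{\omega(z)},$$

where $\omega$ is the harmonic measure of this segment in the slit strip, set equal to one on the segment. The function $\omega$ is continuous and positive on the real axis. Harnack's inequality, applied along a chain of discs of fixed radius, gives $\omega(z)\ge e^{-K(1+z)}$ for $z\ge0$.

Choose $z_0$ so that $e^{-K(1+z_0)}=(\ln(1/u_1))^{-1/2}$. For small $u$ we have $z_0\ge c\ln\ln(1/u)$. Splitting the integral at $|x-x_0|=z_0$ and using the Gaussian tail, we obtain

$$\int|f|\,d\gamma\le2e^{-\sqrt{\ln(1/u_1)}}+Ke^{-cz_0^2}\le\Phi(u).$$
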